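\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Mb}{\mathcal{M}_b(\Omega;\RR^d)}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\loge}{|\log\e|}
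\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1} (#2).}

\title[The $N$-clock model with arbitrarily many vortices]{Concentration effects in the $N$-clock model\\ with an arbitrary number of vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy of the $N$-clock model on $\e\ZZ^d$ as $\e\to0$ and $N\to\infty$, after the logarithmic cost of the vortices has been removed. Cicalese, Orlando, and Ruf found the $\Gamma$-limit of this excess energy in the plane, for a fixed number of vortices which all survive in the limit. We find it with no assumption on the vorticity, in every dimension, and for all $1\ll N\ll1/\e$. We then determine the limit at every larger scaling below the bulk one, for every rate of divergence of $N$. With $M_\e\to\infty$ vortices the excess energy remains a total variation precisely when $M_\e\ll1/(N\e)$. At this threshold its density is piecewise affine, and beyond it the density is quadratic.
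\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $N$-clock model is the ferromagnetic lattice system whose spins point in one of $N$ equally spaced directions of the plane. It lies between the Ising model, whose defects are walls, and the $XY$ model, whose defects are vortices. For large $N$ it shares the Berezinskii--Kosterlitz--Thouless transition of the latter \cite{FS}. At zero temperature the two models have been compared through $\Gamma$-convergence by Cicalese, Orlando, and Ruf \cite{COR1,COR2,COR3}. They discovered a range of $N$ in which walls and vortices coexist: each vortex carries a logarithmic energy, and what remains is a total variation. In their analysis the vortices are points of the plane, and their number is fixed in advance. The aim of this paper is to remove these restrictions.

Let $d\ge2$ and let $\Omega\subset\RR^d$ be a bounded Lipschitz open set. Let $N_\e\to\infty$ be integers and $\theta_\e:=2\pi/N_\e$. A \emph{spin field} is a map $u\colon\Omega\cap\e\ZZ^d\to\{\exp(\iota k\theta_\e):k\in\ZZ\}$, and its energy is
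\[
E_\e(u):=\sum_b\e^d|\Delta_bu|^2 .
\]
The sum runs over the bonds $b=[x,x+\e e_k]$ with both endpoints in $\Omega\cap\e\ZZ^d$, and $\Delta_bu:=u(x+\e e_k)-u(x)$. Two measures are attached to $u$ in Subsection~\ref{s:discrete}. The \emph{supercurrent} $j_u$ records the signed angle between neighboring spins. The \emph{vorticity} $\mu_u$ records the winding numbers around plaquettes, and equals $\frac1{2\pi}\curl j_u$ away from $\partial\Omega$.

The main result of \cite{COR1} concerns $d=2$, the range $\e\ll\theta_\e\ll\e\loge$, and a fixed $M\in\NN$. It identifies the $\Gamma$-limit of
\begin{equation}\label{eq:COR}
\frac1{\e\theta_\e}E_\e(u_\e)-2\pi M\loge\frac\e{\theta_\e}
\end{equation}
along sequences whose vorticities converge to a measure $\mu$ satisfying the saturation condition $|\mu|(\Omega)=M$. The planar regimes $\theta_\e\ll\e$ and $\theta_\e\gtrsim\e\loge$ are treated in \cite{COR2}. For $d\ge3$, the paper \cite{COR3} computes the iterated limit $\e\to0$, $N\to\infty$, which does not see vortices, and leaves the extension of \cite{COR1} aside. Diverging numbers of vortices have been studied for models with continuous symmetry, see \cite{JS2,ACP} for $d=2$ and \cite{BJOS} for $d=3$.

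The subtracted term in \eqref{eq:COR} is of higher order than the limit. A constant can be subtracted only because a bounded number of vortices cannot decrease by a small fraction. This protection is lost if $M$ diverges, and also if $d\ge3$, where a vortex loop can shrink slightly (Remark~\ref{r:constant}). We therefore count the vortices of each spin field. Let $U_\e:=\{x\in\Omega:\dist(x,\partial\Omega)>2d\e\}$. The flat norm at scale $r$ and the \emph{effective vortex mass} of $u$ are
\begin{gather*}
\|\mu\|_r:=\sup\big\{\langle\mu,\omega\rangle:\ \supp\omega\subset U_\e,\ |\omega|\le1,\ \Lip\omega\le1/r\big\},\\
\N_\e(u):=\frac2{\loge}\int_{\sqrt\e}^1\|\mu_u\|_r\frac{\dd r}r .
\end{gather*}
Thus $\N_\e(u)$ is the vortex mass visible at resolution $r$, averaged over the mesoscopic resolutions. For $M$ planar vortices at distance at least $r_0\in(\sqrt\e,\frac12)$ from each other and from $\partial\Omega$, one has $\N_\e=M\big(1-O(|\log r_0|/\loge)\big)$.

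The limit is a function of a map $u\in BV(\Omega;\Sone)$ and of a finite measure $j\in\Mb$. Throughout, $\mu:=\frac1{2\pi}\curl j$. With $\Arg$ taking values in $[0,2\pi)$, we set
\[
\mathcal E(u,j):=\frac1{2\pi}\int_0^{2\pi}\big|j-\DD A_t(u)\big|_1(\Omega)\dd t,\qquad A_t(u):=\Arg(e^{-\iota t}u),
\]
where $|\nu|_1:=\sum_k|\nu_k|$. We call $(u,j)$ \emph{quantized} if $u=e^{\iota\varphi}$ and $j=\DD\varphi+2\pi L$, where $\varphi\in BV(\Omega)$ and $L$ is an integer rectifiable current of codimension one (Subsection~\ref{s:basic}).

\begin{theorem}\label{t:one}
Let $d\ge2$ and $\e\ll\theta_\e\ll1$, and set
\[
\G_\e(u):=\frac1{\e\theta_\e}E_\e(u)-2\pi\N_\e(u)\loge\frac\e{\theta_\e}.
\]
\begin{itemize}[leftmargin=2em]
\item[i)] (Compactness) If $\G_\e(u_\e)\le C$, then along a subsequence $u_\e\to u$ in $L^1(\Omega;\RR^2)$ and $j_{u_\e}\wstar j$, for some $u\in BV(\Omega;\Sone)$ and $j\in\Mb$.
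\item[ii)] ($\Gamma$-liminf inequality) If $(u_\e,j_{u_\e})$ converges in this sense to such a pair $(u,j)$, then $\liminf_\e\G_\e(u_\e)\ge\mathcal E(u,j)$.
\item[iii)] ($\Gamma$-limsup inequality) Every $(u,j)\in BV(\Omega;\Sone)\times\Mb$ is the limit of a sequence with $\limsup_\e\G_\e(u_\e)\le\mathcal E(u,j)$.
\item[iv)] (Finite vorticity) If in i) also $E_\e(u_\e)\le C\e^2\loge$, then $(u,j)$ is quantized and, along the subsequence, $|\mu|(\Omega)\le\liminf_\e\N_\e(u_\e)<\infty$. Conversely, let $(u,j)$ be quantized with $M:=|\mu|(\Omega)<\infty$. Then $\mathcal E(u,j)=|j|_1(\Omega)$, and in iii) one can require $\N_\e(u_\e)\to M$. If $d=2$, one can also require that iii) hold with \eqref{eq:COR} in place of $\G_\e$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1.1]{COR1}, see Remark~\ref{r:COR}. Parts i)--iii) assume no saturation and no bound on the vorticity or on the total energy. As a result new states appear in the limit. For instance, a cloud of short dipoles can carry an arbitrary supercurrent while $u_\e$ converges to a constant. The lower bound comes from an inequality valid for every spin field as soon as $\e\le\theta_\e\le\frac1{50}$:
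\begin{equation}\label{eq:quant}
\G_\e(u)\ge\Big(1-\theta_\e-C_d\sqrt{\e/\theta_\e}\Big)\,|j_u|_1(\RR^d).
\end{equation}

A large number $h_\e$ of vortices of equal sign generates a supercurrent of size $h_\e$, and then $\G_\e$ diverges. To find the right scaling, observe that the discrete slopes of the phase are multiples of
\[
\lambda_\e:=\theta_\e/\e .
\]
The cheapest way to produce an average slope $t$ is to mix the two nearest multiples. This costs $f_{\lambda_\e}(t)$, where $f_\lambda$ denotes the piecewise affine interpolation of $t^2$ with nodes $\lambda\ZZ$, and $f_0(t):=t^2$. For $t\sim h_\e$ the cost is of order $h_\e\Lambda_\e$, where $\Lambda_\e:=\lambda_\e+h_\e$. For $0\le\alpha<\infty$ we set
\[
g_\alpha:=\frac{f_\alpha}{1+\alpha},\qquad\F_\alpha(j):=\sum_{k=1}^d\int_\Omega g_\alpha(j_k)\dd x\quad\text{if }j\in L^2(\Omega;\RR^d),
\]
and $\F_\alpha(j):=+\infty$ otherwise. We also set $\F_\infty(j):=|j|_1(\Omega)$. Finally, $\MM(\mu)\in[0,\infty]$ is the mass of $\mu$ in $\Omega$. It equals $|\mu|(\Omega)$ if $d\le3$, see Section~\ref{s:notation}.

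\begin{theorem}\label{t:two}
Let $d\ge2$, let $\theta_\e\to0$ at any rate, and let $1\ll h_\e\ll1/\e$ and $M_\e\in[0,\infty]$. Assume, as is always true along a subsequence, that
\[
\lambda_\e/h_\e\to\alpha,\qquad\loge/\Lambda_\e\to\beta,\qquad M_\e/h_\e\to m\qquad\text{in }[0,\infty].
\]
Set
\begin{align*}
\I_\e(u)&:=\frac1{h_\e\Lambda_\e}\Big(\frac1{\e^2}E_\e(u)-2\pi\min\{M_\e,\N_\e(u)\}\loge\Big),\\
\I(j)&:=\F_\alpha(j)+2\pi\beta\big(\MM(\mu)-m\big)_+,
\end{align*}
where the last term is zero whenever $\beta=0$ or $\MM(\mu)\le m$.
\begin{itemize}[leftmargin=2em]
\item[i)] (Compactness) If $\I_\e(u_\e)\le C$, then along a subsequence $j_{u_\e}/h_\e\wstar j\in\Mb$.
\item[ii)] ($\Gamma$-liminf inequality) If $j_{u_\e}/h_\e\wstar j$, then $\liminf_\e\I_\e(u_\e)\ge\I(j)$.
\item[iii)] ($\Gamma$-limsup inequality) For every $j\in\Mb$ there are spin fields with $j_{u_\e}/h_\e\wstar j$ and $\limsup_\e\I_\e(u_\e)\le\I(j)$.
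\end{itemize}
\end{theorem}

The choice $M_\e=h_\e$ gives the analogue of \eqref{eq:COR} for a diverging number of vortices. The subtracted term is then $2\pi M_\e\loge$ on all fields that carry at least $M_\e$ vortices. The theorem locates the exact limit of validity of the picture of \cite{COR1}: the excess energy has linear growth if and only if $M_\e\ll\theta_\e/\e$. For $M_\e\gg\theta_\e/\e$ the discreteness of the spins disappears from the limit, even if $\theta_\e\gg\e$. The choice $M_\e=0$ gives the $\Gamma$-limit of $E_\e/\kappa_\e$ for every scaling $\e\theta_\e+\e^2\ll\kappa_\e\ll1$. If also $\alpha=0$, this is a lattice counterpart of \cite{JS2,BJOS}, with the norm that \cite{BJOS} predicts for $d\ge4$. We do not treat supercurrents of order one when $\theta_\e\lesssim\e$, where core energies enter the limit.

We close with the main points of the proofs. Since $\Lambda_\e$ may diverge arbitrarily slowly, the vortex energy must be estimated with essentially a bounded error per unit of vortex mass. The error of order $\log\loge$ in the three-dimensional estimates of \cite{Rom} would be too large. Moreover, the estimate must leave untouched the part of the energy that produces $\mathcal E$ or $\F_\alpha$. We obtain both properties by writing $|j|^2=2\int_0^\infty(|j|-s)_+\dd s$ and bounding each layer separately, with the sharp constant (Proposition~\ref{p:layer}). This bound is a relative of the ball construction and of the Jacobian estimate \cite{Jer,San,JS1}; see \cite{IVV} for ball constructions with convex integrands. Its proof uses instead a Lipschitz potential, as in the duality for minimal connections \cite{BCL}, together with Hunter's spanning tree inequality \cite{Hun}.

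The recovery sequences are random. We multiply independent translates of one map with polyhedral singularities, of the kind considered in \cite{ABO1,ABO2}, and apply the familiar device of rounding with a random offset. The average over $t$ in the definition of $\mathcal E$ is borrowed from the lifting theorem of D\'avila and Ignat \cite{DI}.

\section{Notation and preliminaries}\label{s:notation}

We identify $\RR^2$ with $\mathbb C$ and write $\iota$ for the imaginary unit. The notation $a_\e\ll b_\e$ means $a_\e/b_\e\to0$. Weak* convergence of measures is tested against $C_0(\Omega)$. In the proofs we often omit the index $\e$ from $\theta,\lambda,h,\Lambda$.

We set $\curl j:=\sum_{k<l}(\partial_kj_l-\partial_lj_k)e_k\wedge e_l$. Test fields for a curl take values in the 2-vectors, whose Euclidean norm is denoted by $|\cdot|$. Every 2-vector has a normal form
\begin{equation}\label{eq:normal}
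\xi=\sum_ic_i\tau_i,\qquad c_i\ge0,
\end{equation}
where the $\tau_i$ are unit simple 2-vectors spanning mutually orthogonal planes. We denote the projections onto these planes by $\Pi_i$. One has $|\xi|^2=\sum c_i^2$. The mass norm of $\xi$ is $\sum c_i$, and its dual norm, the comass, is $\max c_i$. We let $\MM(\mu)$ be the total variation of $\mu$ in $\Omega$ for the mass norm, and $+\infty$ if $\mu$ is not a finite measure. Equivalently,
\begin{equation}\label{eq:mass}
\MM(\mu)=\sup\Big\langle\mu,\sum_n\zeta_n\xi_n\Big\rangle ,
\end{equation}
over finite families of $\zeta_n\in C_c^\infty(\Omega;[-1,1])$ with disjoint supports and of $\xi_n$ with comass at most one.

For $v=(v^1,v^2)$ we put $j(v):=v^1\nabla v^2-v^2\nabla v^1$ and $\mu(v):=\frac1{2\pi}\curl j(v)$. We denote by $\mathcal R(U)$ the class of maps in $W^{1,1}(U;\Sone)$ that are locally Lipschitz outside finitely many convex polytopes of dimension at most $d-2$. If $d=2$ and $v\in\mathcal R(U)$, then $\mu(v)$ is the sum of the Dirac masses at the singular points, weighted by the degrees. For general $d$, the restriction of $v\in\mathcal R(U)$ to almost every plane parallel to a given one is a planar map of this kind.

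\subsection{Liftings}
Every $u\in BV(\Omega;\Sone)$ can be written as $e^{\iota\varphi}$ with $\varphi\in BV(\Omega)$, see \cite{DI}. Every $\varphi\in BV(\Omega)$ has an extension in $BV(\RR^d)$ with $|\DD\varphi|(\partial\Omega)=0$, see \cite[Proposition~3.21]{AFP}. Since $A_t(u)=\varphi-t-2\pi\lfloor\frac{\varphi-t}{2\pi}\rfloor$, the coarea formula gives
\begin{equation}\label{eq:coarea}
\frac1{2\pi}\int_0^{2\pi}|\DD A_t(u)|\dd t\le2|\DD\varphi|
\end{equation}
as measures. Hence $\mathcal E$ is finite. The function $\int_0^{2\pi}A_t(u)\dd t$ is constant, so by convexity
\begin{equation}\label{eq:jensen}
\mathcal E(u,j)\ge|j|_1(\Omega).
\end{equation}

\subsection{A result for the Ginzburg--Landau energy}
The following part of \cite[Theorem~1.1]{ABO2} is needed only for Theorem~\ref{t:one}~iv).

\begin{theorem}\label{t:ABO}
Let $B\subset\RR^d$ be a ball and assume $\int_B|\nabla w_\e|^2+\e^{-2}(1-|w_\e|^2)^2\dd x\le C\loge$. Then, along a subsequence, $\mu(w_\e)=\curl(L_0+R_\e)$ in $B$, where $L_0$ is integer rectifiable and the $R_\e$ are measures with $|R_\e|(B)\to0$.
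\end{theorem}

\section{Currents}

\subsection{Definitions and basic facts}\label{s:basic}
By Hodge duality we regard $\RR^d$-valued measures as $(d-1)$-currents. Up to sign, $\curl$ is then the boundary operator and $\MM$ is the mass of \cite{Fed}. A finite measure $L$ is \emph{integer rectifiable} if $L=q\,\nu\,\HH^{d-1}\mres S$, where $S$ is countably rectifiable with unit normal $\nu$ and $q$ is integer valued. If moreover $\curl L$ is a finite measure, then it is rectifiable \cite[4.2.16]{Fed}, so that $\MM(\curl L)=|\curl L|(\Omega)$. We call $L$ a \emph{simple chain} if it is an integer polyhedral $(d-1)$-chain in $\RR^d$ whose boundary $\curl L$ has multiplicity one.

\begin{lemma}\label{l:poly}
\begin{itemize}[leftmargin=2em]
\item[a)] Let $L$ be integer rectifiable, with $\curl L$ a finite measure, in a neighborhood of $\ol\Omega$. There are simple chains $L_i$ and $q_i\in BV(\Omega;\ZZ)$ with $|L-L_i-\DD q_i|(\Omega)\to0$ and $\limsup_i|\curl L_i|(\ol\Omega)\le|\curl L|(\ol\Omega)$.
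\item[b)] Let $L\in C_c^\infty(\RR^d;\RR^d)$. There are simple chains $L_i$ and positive integers $q_i$ with $L_i/q_i\wstar L$ in $\RR^d$ and $\limsup_i|\curl L_i|(\ol\Omega)/q_i\le\MM(\curl L)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[4.2.21 and 4.2.24]{Fed}, a compactly supported integral (respectively, normal) current is the limit, in the integral (respectively, real) flat norm, of integer (respectively, real) polyhedral chains whose masses and boundary masses converge to its own. The boundary mass is lower semicontinuous on $\RR^d\sm\ol\Omega$, hence upper semicontinuous on $\ol\Omega$ along such a sequence. In a) we apply this to $L\mres\{\dist(\cdot,\Omega)<t\}$, which is an integral current for almost every small $t$. In b) we apply it to $L$, make the coefficients rational, and clear denominators.

It remains to reduce the multiplicities. Triangulate the boundary and let $F$ be a face of multiplicity $q\ge2$. Add to the chain $q$ cones over $F$, with generic vertices close to the barycenter of $F$, oriented so that $F$ cancels from the boundary. After doing so for each such face we have a simple chain. As the vertices tend to the barycenters, the added mass tends to zero and the variation measure of the new boundary converges weakly* to that of the old one.
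\end{proof}

\begin{remark}\label{r:dilate}
Since $\partial\Omega$ is Lipschitz, the flow of a smooth transversal field provides diffeomorphisms $\Phi_i\to\mathrm{id}$ in $C^1(\RR^d)$ with $\Phi_i(\ol\Omega)\subset\Omega$. The pull-backs of $u$ and of the 1-form $j$ are defined in the neighborhood $\Phi_i^{-1}(\Omega)$ of $\ol\Omega$. There, $|j|_1$ and the mass of $\curl j$ are at most $1+o(1)$ times the original ones, and quantized pairs remain quantized. The pull-backs converge to $u$ in $L^1$ and to $j$ weakly*, and strongly in $L^2$ if $j\in L^2$.
\end{remark}

\begin{lemma}\label{l:BS}
Let $L$ be a simple chain, $P:=\curl L$, and $\rho:=\dist(\cdot,\supp P)$. There is $\phi\in BV_{\rm loc}(\RR^d)$ such that $w:=e^{\iota\phi}\in W^{1,1}_{\rm loc}$ is smooth outside $\supp P$ and $J:=j(w)=\DD\phi+2\pi L$. Moreover $|J|\le C/\rho$, $|\nabla J|\le C/\rho^2$, and for every nonnegative $\zeta\in C_c^1(\RR^d)$
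\begin{equation}\label{eq:BS}
\int_{\{\rho\ge\e\}}\zeta|J|^2\dd x\le2\pi\loge\int\zeta\dd|P|+C(\zeta,P).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$ and $\phi:=2\pi\operatorname{div}(\Gamma*L)$. Then $J:=\DD\phi+2\pi L$ has components $J_l=-2\pi\sum_k\partial_k\Gamma*P_{kl}$. It is locally integrable, smooth outside $\supp P$, and satisfies the two pointwise bounds. Thus the singular part of $\DD\phi$ is $-2\pi L$, and the chain rule gives $w\in W^{1,1}_{\rm loc}$ and $j(w)=J$.

Triangulate $P$. Let $\rho'$ be the minimum of $1$ and the distance to the $(d-3)$-skeleton, with $\rho'=1$ if $d=2$. Given $x$, let $F$ be a nearest face. All other faces are at distance at least $c\rho'(x)$, so they contribute at most $C/\rho'$ to $J(x)$. If the point of $F$ nearest to $x$ lies in the skeleton, then $\rho\ge\rho'$ and $|J|\le C/\rho'$. Otherwise the contribution of $F$ differs by at most $C/\rho'$ from that of its affine hull, which is a planar vortex field of modulus $1/\rho$. In this case $|J|\le1/\rho+C/\rho'$. Now $1/\rho\in L^{5/3}_{\rm loc}$ and $1/\rho'\in L^{5/2}_{\rm loc}$, so $1/(\rho\rho')$ and $1/\rho'^2$ are locally integrable. Integrating $\zeta/\rho^2$ in cylindrical coordinates around each face gives \eqref{eq:BS}.
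\end{proof}

\subsection{A sharp estimate for the vorticity}
The field $j=j(x/|x|)$ satisfies $\int_{\RR^2}(|j|-s)_+\dd x=\pi/s$. Hence the constant $\pi$ below is optimal.

\begin{lemma}\label{l:planar}
Let $U\subset\RR^2$ be open, $v\in\mathcal R(U)$, and $s>0$. For every Lipschitz function $\zeta$ with compact support in $U$,
\[
\pi\,|\langle\mu(v),\zeta\rangle|\le\big(s\|\zeta\|_\infty+\Lip\zeta\big)\int_{\{\zeta\ne0\}}(|j(v)|-s)_+\dd x .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(v)$ and $j=j(v)$. We treat $\zeta_+$ and $\zeta_-$ separately, conjugate $v$ if necessary, and rescale. It then suffices to bound $\int\zeta\dd\mu$ from above when $\zeta\ge0$ and $s=\Lip\zeta=1$. Put $O:=\{\zeta>0\}$ and $I:=\int_O(|j|-1)_+\dd x$. Let $K_R$ be the set of 1-Lipschitz functions $\psi\colon\RR^2\to[0,R]$ vanishing outside $O$, and let
\[
\Phi(R):=\max_{\psi\in K_R}\int\psi\dd\mu .
\]
The function $\Phi$ is concave and nondecreasing, and $\Phi(0)=0$. We must prove that $\pi\Phi(R)\le(R+1)I$.

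\step{1}{a minimal maximizer}
Fix $R$ and choose, among the maximizers, one with least $\int\psi\dd x$. Let $x_i$ be the atoms of $\mu$ with $r_i:=\psi(x_i)>0$. The function $\max_i(r_i-|x-x_i|)_+$ lies below $\psi$, belongs to $K_R$, and agrees with $\psi$ at all atoms. Hence it equals $\psi$.

For $t\ge0$ let $n(t)$ be the number of components of $\{\psi>t\}$, and let $D(t):=\mu(\{\psi>t\})$. On one component $V$ replace $\psi$ by $\max\{\psi-\delta,t\}$. The new function belongs to $K_R$ and, by minimality, is not a maximizer. For small $\delta$ its integral with respect to $\mu$ is $\Phi(R)-\delta\mu(V)$. So the integer $\mu(V)$ is positive, and
\begin{equation}\label{eq:nD}
0\le n(t)\le D(t).
\end{equation}

\step{2}{the area of the support}
Put $r_{il}:=\frac12(r_i+r_l-|x_i-x_l|)_+$. As $\psi$ is 1-Lipschitz, $r_{il}\le\min\{r_i,r_l\}$. Hence $B_{r_i}(x_i)\cap B_{r_l}(x_l)$ contains a disc of radius $r_{il}$, and the discs $B_{r_i-t}(x_i)$ and $B_{r_l-t}(x_l)$ meet if and only if $r_{il}>t$.

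Go through the pairs $\{i,l\}$ in order of decreasing $r_{il}$, and keep a pair unless it closes a cycle. This yields a tree $\mathcal T$ such that, for all $t\ge0$,
\[
n(t)=\#\{i:r_i>t\}-\#\{\{i,l\}\in\mathcal T:r_{il}>t\}.
\]
A point lying in exactly $q\ge1$ of the discs $B_{r_i}(x_i)$ lies in at most $q-1$ of the intersections indexed by $\mathcal T$. Therefore
\begin{equation}\label{eq:area}
|\{\psi>0\}|\le\pi\sum_ir_i^2-\pi\sum_{\mathcal T}r_{il}^2=2\pi\int_0^Rt\,n(t)\dd t .
\end{equation}

\step{3}{conclusion}
We have
\[
2\pi\int_0^RD\dd t=\langle\curl j,\psi\rangle\le\int_{\{\psi>0\}}|j|\dd x\le I+|\{\psi>0\}|.
\]
By \eqref{eq:nD} and \eqref{eq:area} this gives
\[
2\pi\int_0^R(1-t)D(t)\dd t\le I .
\]
For $R=\frac12$ we obtain $\pi\Phi(\frac12)\le I$. For $R=1$ and $0<c<1$ we have $(\psi-c)_+\in K_{1-c}$, so
\[
\int_0^cD\dd t\ge\Phi(1)-\Phi(1-c)\ge c\,\Phi'_-(1).
\]
Integrating in $c$ yields $\pi\Phi_-'(1)\le I$. By concavity, $\pi\Phi(R)\le\max\{1,2R\}I$ for $R\le1$, and $\pi\Phi(R)\le2I+(R-1)I$ for $R\ge1$.
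\end{proof}

\begin{proposition}\label{p:layer}
Let $U\subset\RR^d$ be open, $v\in\mathcal R(U)$, and $s,r>0$ with $sr\ge1$. If $\omega$ has compact support in $U$, $|\omega|\le1$, and $\Lip\omega\le1/r$, then
\[
\pi\langle\mu(v),\omega\rangle\le s\big(1+C_d(sr)^{-1/3}\big)\int_U(|j(v)|-s)_+\dd x .
\]
\end{proposition}

\begin{proof}
Let $\zeta$ be Lipschitz with compact support in $U$, and let $\xi$ be as in \eqref{eq:normal}. Lemma~\ref{l:planar} on the planes parallel to $\tau_i$ and Fubini's theorem give, for every $s>0$,
\begin{equation}\label{eq:slice}
\pi|\langle\mu(v),\zeta\xi\rangle|\le\big(s\|\zeta\|_\infty+\Lip\zeta\big)\int_{\{\zeta\ne0\}}\sum_ic_i\big(|\Pi_ij(v)|-s\big)_+\dd x .
\end{equation}
Write $j(v)=j'+y$ with $|j'|\le s$ and $|y|=(|j(v)|-s)_+$. The integrand is at most $\sum_ic_i|\Pi_iy|\le|\xi|(|j(v)|-s)_+$.

We now decompose $\omega$ by a partition of unity in the space of 2-vectors. For $0<\delta\le\frac12$ let $\chi(\xi):=c\min\{1,\delta^{-2}(\delta-|\xi|)_+\}$, with $c$ such that $\int\chi=1$. Then $c|B_\delta|\le1+C\delta$. Set $\zeta_\xi(x):=\chi(\omega(x)-\xi)-\chi(\xi)$. These functions are supported in $\supp\omega$ and satisfy
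\[
\omega=\int\zeta_\xi\,\xi\dd\xi,\qquad\|\zeta_\xi\|_\infty\le c,\qquad\Lip\zeta_\xi\le\frac c{\delta^2r}.
\]
If $\zeta_\xi(x)\ne0$, then $\xi\in B_\delta(\omega(x))\cup B_\delta(0)$, and the integral of $|\xi|$ over this set is at most $(1+2\delta)|B_\delta|$. Integrating \eqref{eq:slice} in $\xi$ we find
\[
\pi\langle\mu(v),\omega\rangle\le(1+C\delta)\Big(s+\frac1{\delta^2r}\Big)\int_U(|j(v)|-s)_+\dd x .
\]
It remains to take $\delta=\frac12(sr)^{-1/3}$.
\end{proof}

\subsection{Currents associated to discrete spin fields}\label{s:discrete}
Lattice functions are extended as constants to the cubes of side $\e$ centered at the lattice points. Spin fields are given any value in $\Sone$ on the rest of $\Omega$. A bond $b$ has direction $e_{k(b)}$ and midpoint $x_b$. For a bond or a plaquette, a star denotes the dual cell, that is, the orthogonal cube of complementary dimension with side $\e$ and the same center. For a real function $a$ on the bonds we put
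\[
[a]:=\sum_ba(b)\,e_{k(b)}\,\HH^{d-1}\mres b^*,\qquad\|a\|:=\sum_b\e^{d-1}|a(b)|=\big|[a]\big|_1(\RR^d).
\]
Let $\chi_\e$ be the normalized indicator function of $(-\frac\e2,\frac\e2)^d$. On a lattice cube contained in $\Omega$, the $k$-th component of $[a]*\chi_\e$ is the multilinear interpolation of the values $a(b)/\e$ on the bonds parallel to $e_k$.

Let $a_u(b)\in[-\pi,\pi]$ be congruent to $\Delta_b\Arg u$ modulo $2\pi$, the values $\pm\pi$ being left unchanged. Note that $a_u(b)\in\theta\ZZ$. For a plaquette $p$ with vertices in $\Omega$, parallel to $e_k\wedge e_l$, let $d_u(p)\in\ZZ$ be the oriented sum of $a_u/2\pi$ around $p$. We define
\[
j_u:=[a_u],\qquad\mu_u:=\sum_pd_u(p)\,e_k\wedge e_l\,\HH^{d-2}\mres p^* .
\]
Then $\curl j_u=2\pi\mu_u$ in the part of $\Omega$ at distance greater than $\sqrt d\,\e$ from $\partial\Omega$.

A closed lattice cell of any dimension is \emph{bad} if it contains a plaquette with $d_u(p)\neq0$, and \emph{good} otherwise. A bad cell contains a bond with $|a_u|\ge\pi/2$.

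\begin{lemma}\label{l:interp}
There is $v\in\mathcal R(U_\e)$ with $\mu(v)=\mu_u$ in $U_\e$, with $j(v)=j_u*\chi_\e$ on the good cubes, and with $|\nabla v|\le C_d/\min\{\e,\dist(\cdot,\supp\mu_u)\}$. In particular, $\int_{Q\cap U_\e}|j(v)|\dd x\le C_d\e^{d-1}$ for every lattice cube $Q$.
\end{lemma}

\begin{proof}
We define $v$ on the cells of all cubes meeting $U_\e$. On a good cell $a_u=\Delta\varphi$ for a lifting $\varphi$ of $u$, unique up to a constant in $2\pi\ZZ$. We interpolate $\varphi$ multilinearly and set $v:=e^{\iota\varphi}$. On the bad cells, in order of increasing dimension, we extend $v$ from the boundary so that it is constant on the rays from the center.

By induction, $v$ is locally Lipschitz outside $\supp\mu_u$ and satisfies the gradient bound. Almost every plane parallel to $e_k\wedge e_l$ meets $\supp\mu_u$ only in relative interior points of cells $p^*$ with $p$ parallel to that plane. By a homotopy along $p^*$, the degree of $v$ at such a point is $d_u(p)$. Fubini's theorem gives $\mu(v)=\mu_u$.
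\end{proof}

\section{Proofs}

\subsection{Splitting of the energy}
Fix $\sigma\in\lambda\NN$ with $1\le\sigma\le\frac1{50\e}$. The slopes up to $\sigma$ will produce the bulk term, and their excess over $\sigma$ will pay for the vortices. Put $q_\sigma(t):=t^2-(|t|-\sigma)_+^2$ and $y_b:=(|a_u(b)|-\e\sigma)_+$, and define
\[
\B(u):=\sum_b\e^dq_\sigma\Big(\frac{a_u(b)}\e\Big),\qquad\V(u):=\sum_b\e^{d-2}\Big(\frac{y_b^2}{1+2y_b}+\frac14\one_{\{|a_u(b)|\ge\pi/2\}}\Big).
\]

\begin{proposition}\label{p:split}
Every spin field satisfies
\begin{align}
\e^{-2}E_\e(u)&\ge(1-\e\sigma)\B(u)+\V(u),\label{eq:split}\\
\V(u)&\ge2\pi\N_\e(u)\loge-C_d\sqrt\sigma\,\|a_u\|.\label{eq:vortex}
\end{align}
\end{proposition}

\begin{proof}
\step{1}{a single bond}
Let $\tau:=\e\sigma\le\frac1{50}$, $t\in[0,\pi]$, and $y:=(t-\tau)_+$. Inequality \eqref{eq:split} follows from
\[
4\sin^2\frac t2\ge(1-\tau)(t^2-y^2)+\frac{y^2}{1+2y}+\frac14\one_{\{t\ge\pi/2\}}.
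\]
If $t\ge\frac\pi2$, the right-hand side is at most $2\pi\tau+\frac\pi2+\frac14<2$. If $t<\frac\pi2$, we use $4\sin^2\frac t2\ge t^2-\frac{t^4}{12}$, so we need $\frac{t^4}{12}\le\tau(t^2-y^2)+\frac{2y^3}{1+2y}$. This is clear for $t\le\tau$. For $t=\tau+y$, convexity gives $t^4\le64\tau^4+\frac{64}{27}y^4$. Hence $\frac{t^4}{12}\le\tau^3+\frac15y^4$, which suffices because $t^2-y^2\ge\tau^2$ and $y(1+2y)\le10$.

\step{2}{decomposition into layers}
Let $v$ be given by Lemma~\ref{l:interp}. Put $\sigma':=\sqrt d\,\sigma$ and $H(t):=t^2/(1+\kappa\e t)$, where $\kappa=\kappa(d)\ge2\sqrt d$ is large. Let $\Pi_1,\dots,\Pi_d$ be projections onto mutually orthogonal subspaces, possibly trivial, which may depend measurably on $x$. We claim that
\begin{equation}\label{eq:H}
\int_{U_\e}\sum_iH\big((|\Pi_ij(v)|-\sigma')_+\big)\dd x\le\V(u).
\end{equation}
Each bond belongs to $2^{d-1}$ cubes. So it suffices to bound the integral over a cube by $2^{1-d}$ times the contribution of its bonds to $\V$.

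On a bad cube we use $H(t)\le t/(\kappa\e)$. The integral is at most $C_d\e^{d-2}/\kappa$, which is at most $2^{-1-d}\e^{d-2}$ for $\kappa$ large.

On a good cube write $j(v)=j'+y$ with $|j'_k|\le\sigma$ and $|y_k|=(|j_k(v)|-\sigma)_+$. Since $z\mapsto H(\sqrt z)$ is increasing and concave, the integrand is at most
\[
\sum_iH(|\Pi_iy|)\le\frac{|y|^2}{1+\kappa\e|y|/\sqrt d}\le\sum_k\frac{y_k^2}{1+2\e|y_k|}.
\]
The $k$-th term is a convex function of $j_k(v)$, which is a multilinear interpolation of the values $a_u(b)/\e$. Jensen's inequality completes the proof of \eqref{eq:H}.

Since $H(0)=H'(0)=0$ and $H''(t)=2(1+\kappa\e t)^{-3}$, Taylor's formula turns \eqref{eq:H} into
\begin{equation}\label{eq:layers}
\V(u)\ge\int_{\sigma'}^{\infty}\frac2{(1+\kappa\e s)^3}\int_{U_\e}\sum_i\big(|\Pi_ij(v)|-s\big)_+\dd x\dd s .
\end{equation}

\step{3}{matching layers with scales}
For $1\le s\le1/\e$ let
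\[
\gamma(s):=\frac1{(1+\kappa\e s)^3(1+s^{-1/7})},\qquad r(s):=\sqrt\e\,\exp\Big(\frac12\int_s^{1/\e}\gamma(t)\frac{\dd t}t\Big).
\]
As $0\le\int_s^{1/\e}(1-\gamma)\frac{\dd t}t\le3\kappa+7$, we have $c_ds^{-1/2}\le r(s)\le s^{-1/2}$. So there is $s_0=s_0(d)$ such that, for $s\ge s_0$, Proposition~\ref{p:layer} applies with $r=r(s)$ and $C_d(sr)^{-1/3}\le s^{-1/7}$.

Put $s_1:=\max\{s_0,\sigma'\}\le C_d\sigma$. If $s_1<1/\e$, then \eqref{eq:layers} with $\Pi_1=\mathrm{Id}$ gives
\[
\V(u)\ge2\pi\int_{s_1}^{1/\e}\gamma(s)\|\mu_u\|_{r(s)}\frac{\dd s}s=4\pi\int_{\sqrt\e}^{r(s_1)}\|\mu_u\|_r\frac{\dd r}r .
\]
On the remaining scales $r>r(s_1)$ we use $\|\mu_u\|_r\le C_d\|a_u\|/r$, which follows from $\curl j_u=2\pi\mu_u$. These scales contribute at most $C_d\sqrt{s_1}\|a_u\|$ to $2\pi\N_\e\loge$. If $s_1\ge1/\e$, the same bound covers all of $(\sqrt\e,1)$. This proves \eqref{eq:vortex}.
\end{proof}

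On $\lambda\ZZ$ one has $q_\sigma(t)\ge\lambda|t|$, so that
\begin{equation}\label{eq:linear}
\B(u)\ge\lambda\|a_u\|.
\end{equation}
The choice $\sigma=\lambda$ now proves \eqref{eq:quant}.

Next let $h\ge1$ and $1\ll\Lambda\ll1/\e$, and take $\sigma\in\lambda\NN\cap[\Lambda,2\Lambda]$. Then also $q_\sigma(t)\ge2h|t|-h^2$, hence $q_\sigma(t)\ge\frac12(\Lambda|t|-h^2)$ on $\lambda\ZZ$. For small $\e$ we obtain
\begin{equation}\label{eq:coercive}
\frac1{h\Lambda}\Big(\frac1{\e^2}E_\e(u)-2\pi\N_\e(u)\loge\Big)\ge\frac{\|a_u\|}{4h}-C .
\end{equation}

\subsection{Compactness and lower bound at the $BV$ scaling}

\begin{proof}[Proof of Theorem~\ref{t:one} i) and ii)]
By \eqref{eq:quant}, a bound on $\G_\e(u_\e)$ gives a bound on $\|a_{u_\e}\|$. Since $|\DD u_\e|(U_\e)\le\|a_{u_\e}\|$, this proves i).

For almost every $t$, the number $|a_u(b)-\Delta_bA_t(u)|$ equals $2\pi$ if $e^{\iota t}$ lies on the arc of length $|a_u(b)|$ swept along $b$, and it vanishes otherwise. Hence
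\begin{equation}\label{eq:levels}
\frac1{2\pi}\int_0^{2\pi}|j_{u_\e}-\DD A_t(u_\e)|_1(U_\e)\dd t\le\|a_{u_\e}\|.
\end{equation}
For all but countably many $t$ we have $A_t(u_\e)\to A_t(u)$ in $L^1$. Lower semicontinuity of the total variation, Fatou's lemma, and \eqref{eq:quant} give ii).
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{t:one} iv)]
Since $\G_\e\ge0$ for small $\e$, the energy bound shows that $\N_\e(u_\e)$ is bounded. Let $\omega$ be smooth, with compact support in $\Omega$ and $|\omega|\le1$. For small $\e$ it is admissible in $\|\cdot\|_r$ for all $r\le1/\Lip\omega$. Therefore, whenever $j_{u_\e}\wstar j$,
\begin{equation}\label{eq:Nlsc}
|\mu|(\Omega)\le\liminf_\e\N_\e(u_\e).
\end{equation}

By \eqref{eq:levels} and Fatou's lemma we can choose $t$ and a subsequence with two properties. First, $\varphi_\e:=t+A_t(u_\e)$ converges in $L^1$ to $\varphi:=t+A_t(u)\in BV(\Omega)$. Second, the integer rectifiable currents $L_\e:=\frac1{2\pi}(j_{u_\e}-\DD\varphi_\e)$ have bounded mass in $U_\e$. We must show that their limit $L=\frac1{2\pi}(j-\DD\varphi)$ is integer rectifiable in every ball $B\subset\subset\Omega$.

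Let $v_\e$ be given by Lemma~\ref{l:interp} and put $w_\e:=\min\{1,\dist(\cdot,\supp\mu_{u_\e})/\e\}v_\e$. There are at most $C\e^{2-d}\loge$ bad cubes. Outside them and their neighbors $w_\e=v_\e$, and $|\nabla w_\e|\le C/\e$ everywhere. On the good cubes the Dirichlet energy of $v_\e$ is at most $C\e^{-2}E_\e(u_\e)$. Thus Theorem~\ref{t:ABO} applies, and $\|j(w_\e)-j(v_\e)\|_{L^1(B)}\le C\e\loge$.

It follows that $\curl L_\e=\curl(L_0+R_\e)$ in $B$, with $L_0$ integer rectifiable and $|R_\e|(B)\to0$. Write $L_\e-L_0-R_\e=\DD q_\e$, where $q_\e$ has mean zero. Along a subsequence $q_\e\wstar q$ in $BV(B)$. Since $L_\e-L_0$ is integer rectifiable, the chain rule gives $|\DD e^{2\pi\iota q_\e}|\le2\pi|R_\e|$. So $e^{2\pi\iota q}$ is constant, and $L=L_0+\DD q$ is integer rectifiable.
\end{proof}

\subsection{Compactness and lower bound for many vortices}

\begin{proof}[Proof of Theorem~\ref{t:two} i) and ii)]
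Compactness follows from \eqref{eq:coercive}, and in ii) we may assume $\|a_{u_\e}\|\le Ch$. Fix $A\ge1$ and take $\sigma\in\lambda\NN\cap[A\Lambda,(A+1)\Lambda]$. Then $\e\sigma\to0$ and $\sqrt\sigma\ll\Lambda$. We estimate the two terms of \eqref{eq:split} separately.

\step{1}{the bulk term}
If $\alpha=\infty$, then \eqref{eq:linear} gives $\liminf\B(u_\e)/(h\Lambda)\ge|j|_1(\Omega)$. Let $\alpha<\infty$, and denote convex conjugates by a star. The functions $q_\sigma$ and $f_\lambda$ agree on $\lambda\ZZ\cap[-\sigma,\sigma]$, and $q_\sigma$ has slope $\pm2\sigma$ outside this interval. Hence, for $t\in\lambda\ZZ$ and $|p|\le2A$,
\[
q_\sigma(t)\ge\Lambda pt-f_\lambda^*(\Lambda p)=h\Lambda\Big(p\frac th-g^*_{\lambda/h}(p)\Big).
\]
Moreover $g_{\lambda/h}^*\to g_\alpha^*$ locally uniformly. Let $\psi\in C_c(\Omega;\RR^d)$ with $|\psi|\le2A$, and use $p=\psi_{k(b)}(x_b)$ on the bond $b$. We get
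\[
\liminf_\e\frac{\B(u_\e)}{h\Lambda}\ge\int_\Omega\psi\cdot\mathrm dj-\sum_k\int_\Omega g_\alpha^*(\psi_k)\dd x .
\]
The supremum of the right-hand side over $A$ and $\psi$ is $\F_\alpha(j)$.

\step{2}{the vortex term}
It remains to prove that, for each $A$,
\[
\liminf_\e\frac{\V(u_\e)-2\pi\min\{M_\e,\N_\e(u_\e)\}\loge}{h\Lambda}\ge2\pi\beta(\MM(\mu)-m)_+ .
\]
By \eqref{eq:vortex} the left-hand side is nonnegative. So we may assume $\beta>0$ and $\MM(\mu)>m$. In this case $\sigma\le C\loge$.

Let $\omega=\sum_n\zeta_n\xi_n$ be as in \eqref{eq:mass}, and let $\ell:=\max_n\Lip\zeta_n$. On $\supp\zeta_n$ we use in \eqref{eq:layers} the projections given by the normal form of $\xi_n$. As $c_i\le1$, estimate \eqref{eq:slice} yields
\[
\V(u_\e)\ge2\pi|\langle\mu_{u_\e},\omega\rangle|\int_{\sigma'}^{1/\e}\frac{\dd s}{(1+\kappa\e s)^3(s+\ell)}=2\pi|\langle\mu_{u_\e},\omega\rangle|\,(1-o(1))\loge .
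\]
Hence $\liminf\V(u_\e)/(h\loge)\ge2\pi\MM(\mu)$. Since $M_\e/h\to m$, the claim follows.
\end{proof}

\subsection{A random construction}
Choose a sequence $\psi_i\in C_c^1(\Omega;\RR^d)$ dense in the unit ball of $C_0(\Omega;\RR^d)$. The distance $\mathrm d_*(j,j'):=\sum_i2^{-i}\min\{1,|\langle j-j',\psi_i\rangle|\}$ metrizes weak* convergence on bounded sets. Expectations are denoted by $\EE$.

\begin{proposition}\label{p:random}
Let $h_\e\equiv1$ or $h_\e\to\infty$, with $1\ll\Lambda_\e\ll1/\e$ and $\lambda_\e/h_\e\to\alpha$. Let $P,w,J$ be as in Lemma~\ref{l:BS}, let $\eta$ be a smooth probability density supported in $B_\delta$ with $\delta\le1$, and let $1\le n_\e\le h_\e$ be integers. Let $z_\e$ be smooth $\Sone$-valued maps on a fixed neighborhood of $\ol\Omega$, where $j(z_\e)/h_\e$ is bounded in $C^1$ and
\[
\big(n_\e J*\eta+j(z_\e)\big)/h_\e\to\bar\jmath\quad\text{uniformly.}
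\]
Then there are random spin fields $u_\e$ and random numbers $0\le X_\e\le n_\e|P|(\Omega+B_\delta)$ such that
\begin{gather}
\limsup_\e\frac1{h_\e\Lambda_\e}\EE\Big[\frac1{\e^2}E_\e(u_\e)-2\pi X_\e\loge\Big]\le\F_\alpha(\bar\jmath)+o_\delta,\label{eq:R1}\\
\limsup_\e\EE\,\mathrm d_*(j_{u_\e}/h_\e,\bar\jmath)\le o_\delta,\label{eq:R2}\\
\loge\;\EE|\N_\e(u_\e)-X_\e|\le Ch_\e\log(h_\e+2).\label{eq:R3}
\end{gather}
If $h_\e\to\infty$, then $o_\delta=0$. If $h_\e\equiv1$, then $o_\delta$ depends only on $\Omega,w,\delta$ and tends to zero with $\delta$, and in addition $\limsup_\e\EE\|u_\e-z_\e w\|_{L^1(\Omega)}\le o_\delta$.
\end{proposition}

\begin{proof}
Constants may depend on all the data, but not on $\e$.

\step{1}{definition}
Let $y_1,\dots,y_n$ have density $\eta$, let $\tau$ be uniform in $[0,1)$, and take all of them independent. Put
\[
V:=z_\e\prod_{i=1}^nw(\cdot-y_i),\qquad X_\e:=\sum_{i=1}^n|P|(\Omega-y_i).
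\]
Almost surely $V$ is defined at all lattice points. There we write $V=e^{\iota\varphi}$ and set
\[
u_\e:=\exp\big(\iota\theta\lfloor\varphi/\theta+\tau\rfloor\big),\qquad\varrho:=\theta\lfloor\varphi/\theta+\tau\rfloor-\varphi .
\]
Both are independent of the choice of $\varphi$, and $|\varrho|\le\theta$. The last assertion of the proposition follows, because $w$ is continuous outside a closed null set.

Let $J_k^\e(x)$ be the mean of $J_k$ on the segment $[x-\frac\e2e_k,x+\frac\e2e_k]$ if $\rho(x)\ge\e$. If $\rho(x)<\e$, let $\e J^\e_k(x)\in(-\pi,\pi]$ be the signed angle between the values of $w$ at the endpoints. By Lemma~\ref{l:BS}, for bounded sets $B$,
\begin{equation}\label{eq:Jeps}
|J^\e|\le\frac C{\max\{\rho,\e\}},\qquad|J^\e-J|\le C\min\Big\{\frac1\rho,\frac\e{\rho^2}\Big\},\qquad\|J^\e-J\|_{L^1(B)}\le C\e\loge .
\end{equation}
Define
\[
T(b):=\e\sum_iJ^\e_{k(b)}(x_b-y_i)+\int_bj_{k(b)}(z_\e)\dd\HH^1,\qquad\bar T:=\EE T,\qquad T':=T+\Delta\varrho .
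\]
Modulo $2\pi$, $T$ is the increment of the phase of $V$, and $T'$ equals $a_{u_\e}$. By \eqref{eq:Jeps},
\begin{equation}\label{eq:mean}
\bar T(b)=\e h\big(\bar\jmath_{k(b)}(x_b)+o(1)\big)\quad\text{uniformly in }b .
\end{equation}

\step{2}{fluctuations}
Let $\zeta(x):=\int_\Omega\eta(x'-x)\dd x'$, so that $\EE X_\e=n\int\zeta\dd|P|$. For each $k$ we have $\sum_{k(b)=k}\e^d\eta(x_b-x)=\zeta(x)+O(\e)$, and both functions vanish outside a fixed ball. By independence, \eqref{eq:Jeps}, and \eqref{eq:BS},
\begin{equation}\label{eq:var}
\sum_b\e^{d-2}\EE|T-\bar T|^2\le n\int\zeta|J^\e|^2\dd x+Cn\le2\pi\loge\,\EE X_\e+Cn .
\end{equation}
We claim that also
\begin{equation}\label{eq:L1}
\limsup_\e\frac1h\EE\|T-\bar T\|\le o_\delta .
\end{equation}
For a fixed bond, the variables $J^\e_k(x_b-y_i)$ are independent, and their modulus exceeds $s$ with probability at most $C/s^2$. Split them at the level $\sqrt n$. Estimating the small parts in $L^2$ and the large parts in $L^1$ gives $\EE|T-\bar T|\le C\e\sqrt{n\log(n+2)}$. This proves \eqref{eq:L1} if $h\to\infty$. If $h=n=1$, then by \eqref{eq:Jeps} the left-hand side of \eqref{eq:L1} equals
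\[
\int_\Omega\int|J(x-y)-J*\eta(x)|_1\,\eta(y)\dd y\dd x\le C_d\sup_{|y|\le2\delta}\|J(\cdot-y)-J\|_{L^1(\Omega+B_1)} .
\]

\step{3}{energy}
Given the $y_i$, the variable $T'(b)$ has mean $T(b)$ and takes only the two values of $\theta\ZZ$ adjacent to $T(b)$. Its second moment is therefore $f_\theta(T(b))=\e^2f_\lambda(T(b)/\e)$. Moreover $|\Delta_bu_\e|\le|T'(b)|$, and $f_\lambda(t)-t^2$ is $\lambda$-Lipschitz. Hence
\[
\frac1{\e^2}\EE E_\e(u_\e)\le\sum_b\e^df_\lambda(\bar T/\e)+\sum_b\e^{d-2}\EE|T-\bar T|^2+\lambda\,\EE\|T-\bar T\| .
\]
We have $f_\lambda(ht)=h\Lambda g_{\lambda/h}(t)$, and $g_{\lambda/h}$ converges locally uniformly to $g_\alpha$, where $g_\infty(t):=|t|$. So \eqref{eq:mean}--\eqref{eq:L1} give \eqref{eq:R1}.

\step{4}{supercurrent}
Let $K:=a_{u_\e}-T'$. Then $|a_{u_\e}|\le|T'|$, and $K=0$ unless $|T'|\ge\pi$. Since $\bar T$ and $\Delta\varrho$ tend to zero uniformly, for small $\e$
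\begin{equation}\label{eq:K}
|K|+\one_{\{|a_{u_\e}|\ge\pi/2\}}\le C\min\{|T-\bar T|,|T-\bar T|^2\},
\end{equation}
with an absolute constant. In $U_\e$ we have $j_{u_\e}=[\bar T]+[T-\bar T+K]+\DD\varrho$. Now \eqref{eq:R2} follows from \eqref{eq:mean}, \eqref{eq:L1}, and $|\varrho|\le\theta$.

\step{5}{vortex mass}
In $U_\e$ we have $2\pi\mu_{u_\e}*\chi_\e=\curl([T+K]*\chi_\e)$. The bounds on $J$, $\nabla J$, and $J^\e$, applied to each factor of $V$, give $\|[T]*\chi_\e-j(V)\|_{L^1(U_\e)}\le Ch\e\loge$. Consequently
\[
\|\mu_{u_\e}-\mu(V)\|_r\le\frac Zr,\qquad Z:=C\big(\e|\mu_{u_\e}|(\RR^d)+\|K\|+h\e\loge\big).
\]
By \eqref{eq:K} and \eqref{eq:var}, $\EE Z\le Ch\e\loge$.

The measure $\mu(V)$ is the sum of the $n$ translates of the triangulated chain $P$. For $\sqrt\e\le r\le1$, call a point of a translated face \emph{crowded} if it lies in $\Omega$ and within distance $2r$ of $\RR^d\sm U_\e$ or of another translated face. Let $Y_r$ be the $\HH^{d-2}$-measure of the crowded points, summed over the faces.

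Let $\omega$ equal the orienting 2-vector at the uncrowded points of the faces in $\Omega$, and zero within distance $r$ of $\RR^d\sm U_\e$. This map is $1/r$-Lipschitz. Kirszbraun's theorem, followed by projection onto the unit ball, extends it to a test field for $\|\cdot\|_r$. Hence
\[
X_\e-2Y_r\le\|\mu(V)\|_r\le X_\e .
\]
The boundary and the faces of the same translate contribute at most $Cnr$ to $\EE Y_r$. Different translates contribute at most $Cn^2r^2$, by independence. Thus $\EE Y_r\le Cn\min\{1,r+nr^2\}$, and
\[
\loge\;\EE|\N_\e(u_\e)-X_\e|\le C\int_{\sqrt\e}^1\Big(\EE Y_r+\frac{\EE Z}r\Big)\frac{\dd r}r\le Cn\log(n+2)+Ch\sqrt\e\loge .\qedhere
\]
\end{proof}

\begin{remark}\label{r:select}
By \eqref{eq:R3} and $\log(h+2)\ll\Lambda$, the expectation of
\[
W_\e:=\frac1{h\Lambda}\Big(\frac1{\e^2}E_\e(u_\e)-2\pi\min\{X_\e,\N_\e(u_\e)\}\loge\Big)
\]
also obeys the bound \eqref{eq:R1}. By \eqref{eq:coercive}, $W_\e\ge-C$ with $C$ depending only on $\Omega$. Hence any events whose probabilities tend to one contain realizations with $W_\e\le\EE W_\e+o(1)$. We may therefore perform diagonal arguments on expectations, obtain convergence in probability, and select realizations at the end. For these, convergence in $\mathrm d_*$ is weak* convergence, again by \eqref{eq:coercive}.
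\end{remark}

\subsection{Upper bound at the $BV$ scaling}
In this subsection $h_\e\equiv1$, so that $\alpha=\infty$ and $\Lambda/\lambda\to1$.

\begin{proof}[Proof of the second part of Theorem~\ref{t:one} iv)]
Let $u=e^{\iota\varphi}$ and $j=\DD\varphi+2\pi L$. We apply Remark~\ref{r:dilate} and then Lemma~\ref{l:poly}~a), replacing $(\varphi,L)$ by $(\varphi+2\pi q_i,L_i)$. This changes $(u,j)$ and increases $|j|_1(\Omega)$ by arbitrarily little. After it $L$ is a simple chain, and $P=\curl L$ satisfies $|P|(\ol\Omega)<M+\delta'$ for a prescribed $\delta'\in(0,1)$.

With the notation of Lemma~\ref{l:BS} and $\psi:=\varphi-\phi$, we have $u=we^{\iota\psi}$ and $j=J+\DD\psi$. Extend $\psi$ so that $|\DD\psi|(\partial\Omega)=0$. Apply Proposition~\ref{p:random} with $n_\e=1$ and $z_\e=\exp(\iota\psi*\eta)$, so that $\bar\jmath=(J+\DD\psi)*\eta$. As $\delta\to0$ we have $z_\e w\to u$ in $L^1$, $\bar\jmath\wstar j$, and $|\bar\jmath|_1(\Omega)\to|j|_1(\Omega)$. For small $\delta$ we also have $X_\e<M+\delta'$. If $d=2$, this means $X_\e\le M$, as both are integers.

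Remark~\ref{r:select} and \eqref{eq:R3} now provide spin fields converging to the original pair $(u,j)$ with
\[
\limsup_\e W_\e\le|j|_1(\Omega),\qquad\limsup_\e\N_\e(u_\e)\le M .
\]
The first bound passes to $\G_\e(u_\e)$, and also to \eqref{eq:COR} if $d=2$. By \eqref{eq:Nlsc}, $\N_\e(u_\e)\to M$. Finally, ii) and \eqref{eq:jensen} give $\mathcal E(u,j)=|j|_1(\Omega)$.
\end{proof}

Theorem~\ref{t:one}~iii) follows from this and the next lemma by a diagonal argument.

\begin{lemma}
For every $(u,j)\in BV(\Omega;\Sone)\times\Mb$ there are quantized pairs $(u^\ell,j^\ell)$, with $\curl j^\ell$ a finite measure, which converge to $(u,j)$ as $\ell\to0$ and satisfy $\limsup_\ell|j^\ell|_1(\Omega)\le\mathcal E(u,j)$.
\end{lemma}

\begin{proof}
Write $u=e^{\iota\varphi}$ with $\varphi\in BV(\RR^d)$ and $|\DD\varphi|(\partial\Omega)=0$, and extend $j$ by zero. Split $j_k=j_k'+j_k''$, where the projection of $|j_k'|$ onto $e_k^\perp$ is absolutely continuous, and $j''_k$ is concentrated on a Lebesgue null union of lines parallel to $e_k$. Such a set is not charged by $\DD_kA_t(u)$. Hence
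\[
\mathcal E(u,j)=\mathcal E(u,j')+|j''|_1(\Omega).
\]
Each $j_k''e_k$ is a weak* limit, with no larger total variation, of finite sums of measures $\pm2\pi e_k\HH^{d-1}\mres S$, where the $S$ are small boxes orthogonal to $e_k$. Adding such sums preserves quantization and finiteness of the vorticity. So we may assume $j=j'$, and disintegrate $j_k=\int_{e_k^\perp}j_k^{x'}\dd x'$ along the lines parallel to $e_k$.

Consider the lattice $y+\ell\ZZ^d$ with $y$ uniform in $[0,\ell)^d$, and those of its bonds whose dual faces meet $\Omega$. Let $\varphi^\ell$ be the piecewise constant sampling of $\varphi$, and $u^\ell:=\exp(\iota\varphi^\ell)$. For a half-open bond $b$ on the line $x'+\RR e_k$ put
\[
a(b):=j_k^{x'}(b),\qquad c_b(s):=\frac1{2\pi}\int_0^{2\pi}|s-\Delta_bA_t(u)|\dd t .
\]
By one-dimensional slicing of $BV$ functions \cite[Section~3.11]{AFP},
\[
\EE\sum_b\ell^{d-1}c_b(a(b))\le\frac1{2\pi}\int_0^{2\pi}|j-\DD A_t(u)|_1(\Omega+B_{d\ell})\dd t .
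\]
By \eqref{eq:coarea}, the right-hand side tends to $\mathcal E(u,j)$.

The function $t\mapsto\Delta_bA_t(u)$ has mean zero and takes values in $\Delta_b\varphi+2\pi\ZZ$. So $c_b(s)\ge|s|$, and $c_b$ is affine between consecutive points of this set. Write $a(b)$ as a convex combination of two such consecutive points $s_1,s_2$. Cut $b^*$ into two boxes in the corresponding proportions, and give $j^\ell$ the densities $s_1e_k$ and $s_2e_k$ on them. Then, in $\Omega$, $j^\ell-\DD\varphi^\ell$ is $2\pi$ times an integer polyhedral chain, and $|j^\ell|_1(b^*)\le\ell^{d-1}c_b(a(b))$.

Clearly $\EE\|u^\ell-u\|_{L^1(\Omega)}\to0$. For $\psi\in C_c^1(\Omega)$, the number $\langle j_k^\ell,\psi\rangle$ differs, by $O(\ell)$ in mean, from a randomly shifted Riemann sum of the integrable function $x'\mapsto\int\psi\dd j_k^{x'}$. Such sums converge in mean to the integral $\langle j_k,\psi\rangle$. We conclude by selecting $y$ as in Remark~\ref{r:select}.
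\end{proof}

\begin{remark}\label{r:COR}
We explain how Theorem~\ref{t:one} yields the $\Gamma$-limit of \eqref{eq:COR}. Let $d=2$ and $\e\ll\theta_\e\ll\e\loge$. A bound on \eqref{eq:COR} gives $E_\e\le C\e^2\loge$. Under this bound the vorticities are precompact in the flat norm, and the $O(\e)$ shift between our atoms and those of \cite{COR1} is immaterial \cite[Section~2]{COR2}.

Assume that $\mu_{u_\e}\to\mu=\sum_id_i\delta_{x_i}$ in the flat norm, with $\sum|d_i|=M$. Fix a small $R>0$. Testing with radial functions gives $\int_0^R|\mu_{u_\e}(B_t(x_i))-d_i|\dd t\to0$. The integrand is an integer, so for small $\e$ it vanishes on a set $G_i\subset(0,R)$ with $|G_i|\ge R/2$. The test function
\[
x\mapsto\sum_i\operatorname{sign}(d_i)\,\frac{|\{t\in G_i:t>|x-x_i|\}|}{|G_i|}
\]
shows that $\|\mu_{u_\e}\|_r\ge M$ for $r\le R/2$. Thus $\N_\e(u_\e)\ge M-C/\loge$, and \eqref{eq:COR} is at least $\G_\e(u_\e)-o(1)$. By Theorem~\ref{t:one}, the $\Gamma$-limit of \eqref{eq:COR} at $(u,\mu)$ is
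\[
\inf\{|j|_1(\Omega):(u,j)\text{ quantized},\ \curl j=2\pi\mu\}.
\]
By uniqueness of $\Gamma$-limits, this is the functional expressed through Cartesian currents in \cite{COR1}.
\end{remark}

\begin{remark}\label{r:constant}
For $d\ge3$ and $\e\ll\theta_\e\ll\e\loge$, one cannot replace $\N_\e$ by the constant $M=|\mu|(\Omega)$. Take $u\equiv1$ and $j=2\pi L$, where $L$ is a flat $(d-1)$-dimensional disc compactly contained in $\Omega$. Apply Theorem~\ref{t:one}~iv) to slightly smaller discs. A diagonal argument gives a sequence converging to $(u,j)$ along which \eqref{eq:COR} tends to $-\infty$.
\end{remark}

\subsection{Upper bound for many vortices}

\begin{proof}[Proof of Theorem~\ref{t:two} iii)]
If $\I(j)=\infty$, only the convergence is required, and it follows from the construction below applied to smooth approximations of $j$. Indeed, \eqref{eq:coercive} is then replaced by \eqref{eq:mean}, \eqref{eq:L1}, and \eqref{eq:K}: since $T'$ has the sign of $T$ and conditional mean $T$, and $|a_{u_\e}|\le|T'|$, they give $\limsup_\e\EE\|a_{u_\e}\|/h\le|\bar\jmath|_1(\Omega)$.

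Assume now $\I(j)<\infty$. For the fields of Proposition~\ref{p:random},
\begin{equation}\label{eq:penalty}
\I_\e(u_\e)\le W_\e+2\pi\frac{\loge}\Lambda\Big(\frac{X_\e}h-\frac{M_\e}h\Big)_+ .
\end{equation}
By Remark~\ref{r:dilate}, mollification, and a cut-off away from $\ol\Omega$, we can approximate $j$ weakly* by fields $\tilde\jmath\in C_c^\infty(\RR^d;\RR^d)$, increasing $\F_\alpha$ and $\MM(\mu)$ by arbitrarily little. If $\mu=0$, then $\curl\tilde\jmath=0$ near $\ol\Omega$.

\emph{Case 1: $\mu=0$.} The first de Rham cohomology of a small, smooth, compact neighborhood of $\ol\Omega$ is spanned by finitely many integral classes. On this neighborhood $\tilde\jmath=\nabla\psi+\sum_ic_i\,j(z_i)$, with smooth $\psi$, real numbers $c_i$, and smooth $\Sone$-valued maps $z_i$. Apply Proposition~\ref{p:random} with $L=0$ and $z_\e=e^{\iota h\psi}\prod_iz_i^{\lfloor hc_i\rfloor}$. Then $\bar\jmath=\tilde\jmath$ and $X_\e=0$, and we conclude by Remark~\ref{r:select}.

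\emph{Case 2: $\mu\ne0$.} Multiplying $j$ at the outset by a factor slightly smaller than one, we may assume that $\MM(\mu)\ne m$ unless both are infinite. Let $(L,q)$ be a term of the sequence given by Lemma~\ref{l:poly}~b) for $\tilde\jmath/2\pi$, and let $P,\phi$ be as in Lemma~\ref{l:BS}. Apply Proposition~\ref{p:random} with
\[
n_\e=\lfloor h_\e/q\rfloor,\qquad z_\e=\exp(-\iota n_\e\,\phi*\eta),\qquad\text{so that}\quad\bar\jmath=\frac{2\pi}qL*\eta .
\]
We choose first $\delta$ small and then $(L,q)$ far along the sequence. Then $\bar\jmath$ is uniformly close to $\tilde\jmath$. The upper semicontinuity in the proof of Lemma~\ref{l:poly} holds on every compact set, in particular on $\ol{\Omega+B_\delta}$. So the bound
\[
X_\e/h\le|P|(\Omega+B_\delta)/q
\]
exceeds $\MM(\mu)$ by arbitrarily little.

If $\MM(\mu)<m$ or $m=\infty$, the last term of \eqref{eq:penalty} vanishes for small $\e$. If $\beta=0$, it tends to zero. In the remaining case $m<\MM(\mu)<\infty$ and $\beta<\infty$, and its upper limit exceeds $2\pi\beta(\MM(\mu)-m)$ by arbitrarily little. Remark~\ref{r:select} completes the proof.
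\end{proof}

\end{document}
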